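\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\convp}{\stackrel{P}{\rightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Consistency of Hill Estimators\\
in a Linear Preferential Attachment Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hill estimator is a standard tool for measuring the tail index of a
degree distribution. Wang and Resnick showed that it is consistent in a
linear preferential attachment model with $n$ nodes, provided that the
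number $k_n=o(n)$ of upper order statistics is at least of order
$\sqrt{n\log n}$. We give a short, self-contained proof of their theorem.
Two nodes cannot both attract the same new edge, and this makes increasing
functions of their degrees negatively correlated. The number of degrees
above any level therefore has variance at most its mean, as it does for
iid data. Together with a one-step recursion for the mean, this reduces
consistency to dominated convergence. The proof applies whenever
$k_n\to\infty$ and $k_n/n\to0$, and it also covers the model in which a new
node may form a self loop.
\end{abstract}

\section{Introduction.}
In a preferential attachment graph, nodes arrive one at a time and favor
neighbors that are already well connected. When the preference is linear
in the degree, with offset $\delta>-1$, the limiting degree distribution
has a power-law tail of index $\alpha=2+\delta$
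\citep[Chapter~8]{vdH}. This index is commonly estimated by the method of
\citet{Hill}. The classical consistency theorem of \citet{Mason} concerns
iid samples, however, and the degrees in a growing graph are neither
independent nor identically distributed.

\citet{WR17} proved consistency for the graph they call Model A, using
$k_n$ upper order statistics with
\begin{equation}\label{eq:WR}
\liminf_{n\to\infty}k_n/(n\log n)^{1/2}>0
\qquad\text{and}\qquad k_n/n\to0.
\end{equation}
Their proof starts from a martingale concentration inequality for the
degree counts, uniform over all degrees. It passes through convergence of
the tail quantile process, inversion and a scaling map, and it ends with a
converging together argument and Karamata's theorem. For Model B, where
new nodes may form self loops, they left the question open.

Later work goes in other directions. \citet{WR20} treat a directed model
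by combining concentration with an embedding in birth immigration
processes. \citet{Wang} obtains Gaussian limits for the tail counts, and
limit laws for the Hill estimator, at ranks of order $n^{2/(\alpha+2)}$ in
a model with any fixed number of edges per node. That paper also reports
an earlier central limit theorem by the same author for smaller ranks,
which we know only through this account. For $\delta=0$, \citet{BL} had
already used exponential supermartingales to show that degree counts
concentrate within the square root of their means, up to logarithmic
terms.

Our aim is a proof of consistency that needs none of these tools. We show
by induction on $n$ that the number $N_{>j}(n)$ of nodes with degree above
$j$ satisfies
\begin{equation}\label{eq:key}
\Var N_{>j}(n)\le \EE N_{>j}(n).
\end{equation}
The error in \eqref{eq:key} shrinks with the count itself, so there is no
need for exponential inequalities or for a union bound over $j$. It then
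suffices to study one level at a time and to integrate. For the same
reason, the first condition in \eqref{eq:WR} can be weakened to
$k_n\to\infty$. Apart from elementary probability, the only fact we quote
is $\Gamma(x+a)/\Gamma(x)\sim x^a$ as $x\to\infty$.

The ingredients have precedents. The property behind \eqref{eq:key} is
negative quadrant dependence \citep{Lehmann}. \citet{DL} used negative
dependence of degrees in uniform recursive trees. In preferential
attachment graphs, negative correlation of attachment events was proved by
\citet{BR} and, by induction over the edges, by \citet[Lemma~2.1]{DHH}.
\citet{MPS} use negatively correlated indicators to bound the variance of
a degree count. The recursion for $\EE N_{>j}(n)$ and the idea of bounding
its error by induction come from \citet{WR17}, who follow
\citet[Chapter~8]{vdH}. Writing the Hill estimator as an integral of the
tail empirical measure is standard \citep[Theorem~4.2]{Resnick}. What we
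add is the observation that, in combination, these ideas give a complete
proof in a few steps.

After some notation, Section~\ref{sec:model} describes the two models, and
Section~\ref{sec:neg} proves the correlation inequality.
Section~\ref{sec:Hill} establishes consistency for Model A.
Section~\ref{sec:B} lists the changes required for Model B.

\subsection{Background}
Let $D_{(1)}(n)\ge\dots\ge D_{(n)}(n)$ be the ordered degrees of a graph
with $n$ nodes. For $1\le k<n$, the Hill estimator is
\[
H_{k,n}:=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}(n)}{D_{(k+1)}(n)}.
\]
A sequence of integers $1\le k_n<n$ is \emph{intermediate} if
$k_n\to\infty$ and $k_n/n\to0$. We write $[x]$ for the integer part of
$x$, $\epsilon_x$ for the unit mass at $x$, and $M_+((0,\infty])$ for the
Radon measures on $(0,\infty]$ with the vague topology. The measure
$\nu_\alpha$ is given by $\nu_\alpha(y,\infty]=y^{-\alpha}$, $y>0$.

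\section{Preferential Attachment Models.}\label{sec:model}
\subsection{Model setup.}
Fix $\delta>-1$ and put $\alpha:=2+\delta$. The graph $G(n)$ has nodes
$1,\dots,n$, with degrees $D_1(n),\dots,D_n(n)$. In $G(1)$, node $1$
carries a self loop, so $D_1(1)=2$. Each later step adds one node and one
edge.

\smallskip\noindent\textbf{Model A}: Given $G(n)$, node $n+1$ is joined to
exactly one node $i\le n$, chosen with probability $\pi_n(D_i(n))$, where
\[
\pi_n(d):=\frac{d+\delta}{\alpha n}.
\]

\noindent\textbf{Model B}: Given $G(n)$, node $n+1$ is joined to node
$i\le n$ with probability $(D_i(n)+\delta)/(\alpha n+1+\delta)$, and it
forms a self loop with probability $(1+\delta)/(\alpha n+1+\delta)$.

\smallskip
We work with Model A until Section~\ref{sec:B}. All degrees in $G(n)$ lie
in $\{1,\dots,n+1\}$. Since
$\alpha n-(n+1+\delta)=(n-1)(1+\delta)\ge0$, we have
\begin{equation}\label{eq:pi}
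0\le\pi_n(d)\le1,\qquad 1\le d\le n+1.
\end{equation}

\subsection{Power-law tails.}
For integers $j\ge0$, set
\[
N_{>j}(n):=\sum_{i=1}^n\ind_{\{D_i(n)>j\}},\qquad
\mu_{>j}(n):=\EE N_{>j}(n),\qquad
p_{>j}:=\prod_{l=1}^j\frac{l+\delta}{l+\delta+\alpha},
\]
so that $p_{>0}=1$. The $l$-th factor is at most $l/(l+1)$, because
$l+\delta\le\alpha l$. The product formula thus gives, for $j\ge1$,
\begin{equation}\label{eq:p}
p_{>j}=\frac{j+\delta}{\alpha}\,(p_{>j-1}-p_{>j})
\qquad\text{and}\qquad p_{>j}\le\frac1{j+1}.
\end{equation}
With $c:=\Gamma(1+\delta+\alpha)/\Gamma(1+\delta)$, it also gives
\begin{equation}\label{eq:power}
p_{>j}=c\,\frac{\Gamma(j+1+\delta)}{\Gamma(j+1+\delta+\alpha)}
\sim c\,j^{-\alpha},\qquad j\to\infty.
\end{equation}

\section{Preliminaries: Negative Correlation of Degrees.}\label{sec:neg}

\begin{Lemma}\label{lem:neg}
For $1\le u<v\le n$ and non-decreasing real functions $f,g$ on
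$\{1,\dots,n+1\}$,
\[
\Cov\bigl(f(D_u(n)),\,g(D_v(n))\bigr)\le0.
\]
\end{Lemma}

\begin{proof}
Fix $u<v$ and induct on $n$. For $n=v$ the covariance is zero, as
$D_v(v)=1$. Assume the claim for $n$, and let $f,g$ be non-decreasing on
$\{1,\dots,n+2\}$. Put $\Delta f(d):=f(d+1)-f(d)\ge0$, and let $I_u$
indicate that the next step chooses node $u$. Then
\[
f(D_u(n+1))=f(D_u(n))+I_u\,\Delta f(D_u(n)),
\]
and likewise for $g$ and $v$. Since $I_uI_v=0$, the conditional covariance
of $f(D_u(n+1))$ and $g(D_v(n+1))$ given $G(n)$ is non-positive. Their
conditional means are $\tilde f(D_u(n))$ and $\tilde g(D_v(n))$, where
$\tilde f:=f+\pi_n\Delta f$ and $\tilde g:=g+\pi_n\Delta g$. By
\eqref{eq:pi},
\[
\tilde f(d)\le f(d+1)\le\tilde f(d+1),\qquad 1\le d\le n,
\]
so $\tilde f$ is non-decreasing on $\{1,\dots,n+1\}$, and so is
$\tilde g$. The law of total covariance and the induction hypothesis now
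give
\[
\Cov\bigl(f(D_u(n+1)),g(D_v(n+1))\bigr)
\le\Cov\bigl(\tilde f(D_u(n)),\tilde g(D_v(n))\bigr)\le0.\qedhere
\]
\end{proof}

\section{Consistency of Hill Estimator.}\label{sec:Hill}
In an iid sample with tail probabilities $p_{>j}$, the count $N_{>j}(n)$
would be binomial, with mean $np_{>j}$ and variance below its mean. We
first show that the first two moments behave in the same way in the graph.
Nothing else about the graph is used afterwards.

\subsection{Concentration of the degree counts}

\begin{Theorem}\label{thm:mom}
For all $n\ge1$ and $j\ge0$, we have $\Var N_{>j}(n)\le\mu_{>j}(n)$, and
\begin{equation}\label{eq:mean}
|\mu_{>j}(n)-np_{>j}|\le1,\qquad \mu_{>j}(n)\le np_{>j}/p_{>1}.
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:neg}, the indicators summed in $N_{>j}(n)$ have
non-positive covariances. Each has variance at most its mean, which proves
the first assertion.

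The bounds \eqref{eq:mean} are immediate in three cases: for $j=0$, where
$\mu_{>0}(n)=n$; for $j>n$, where $\mu_{>j}(n)=0$ and $np_{>j}\le1$ by
\eqref{eq:p}; and for $n=j=1$, where $\mu_{>1}(1)=1$. It remains to pass
from $n$ to $n+1$ when $1\le j\le n+1$. In that step, $N_{>j}$ increases
by one if the chosen node has degree $j$, and is otherwise unchanged.
There are $N_{>j-1}(n)-N_{>j}(n)$ such nodes, each chosen with probability
$t:=\pi_n(j)\in[0,1]$. This gives the first of the identities
\begin{equation}\label{eq:rec}
\begin{aligned}
\mu_{>j}(n+1)&=(1-t)\,\mu_{>j}(n)+t\,\mu_{>j-1}(n),\\
(n+1)p_{>j}&=(1-t)\,np_{>j}+t\,np_{>j-1},
\end{aligned}
\end{equation}
and the second restates the identity in \eqref{eq:p}. Both bounds in
\eqref{eq:mean} are preserved by this common convex combination, so they
follow by induction on $n$.
\end{proof}

\subsection{Convergence of the tail empirical measure}
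Let $\{k_n\}$ be an intermediate sequence. Put
$b_n:=(cn/k_n)^{1/\alpha}$, which tends to infinity, and
\[
S_n(y):=\frac1{k_n}\sum_{i=1}^n\ind_{\{D_i(n)>b_ny\}}
=\frac{N_{>[b_ny]}(n)}{k_n},\qquad y>0.
\]

\begin{Theorem}\label{thm:tail}
There is a constant $C=C(\delta)$ such that, for every $y>0$,
\begin{equation}\label{eq:L1}
\sup_n\EE S_n(y)\le Cy^{-\alpha}
\qquad\text{and}\qquad \EE|S_n(y)-y^{-\alpha}|\to0.
\end{equation}
Moreover, $D_{(k_n)}(n)/b_n\convp1$ and $D_{(k_n+1)}(n)/b_n\convp1$.
\end{Theorem}

\begin{proof}
By \eqref{eq:power}, the function $h(x):=x^\alpha p_{>[x]}/c$ is bounded
on $(0,\infty)$ and tends to $1$ as $x\to\infty$. The choice of $b_n$
gives
\[
\frac n{k_n}\,p_{>[b_ny]}=y^{-\alpha}h(b_ny).
\]
Hence Theorem~\ref{thm:mom} yields, with $C:=\sup h/p_{>1}$,
\[
\EE S_n(y)\le Cy^{-\alpha},\qquad
\EE S_n(y)\to y^{-\alpha},\qquad
\Var S_n(y)\le Cy^{-\alpha}/k_n\to0,
\]
and \eqref{eq:L1} follows. Next,
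\[
\{D_{(k_n)}(n)>b_ny\}=\{S_n(y)\ge1\},\qquad
\{D_{(k_n+1)}(n)>b_ny\}=\{S_n(y)>1\}.
\]
By \eqref{eq:L1}, the probabilities of these events tend to $1$ if $y<1$
and to $0$ if $y>1$.
\end{proof}

The tail measure limit of \citet{WR17} follows at once. We record it,
although the proof of consistency does not use it.

\begin{Corollary}\label{cor:meas}
For every intermediate sequence $\{k_n\}$,
\[
\hat\nu_n:=\frac1{k_n}\sum_{i=1}^n\epsilon_{D_i(n)/D_{(k_n)}(n)}
\Rightarrow\nu_{2+\delta}\qquad\text{in }M_+((0,\infty]).
\]
\end{Corollary}

\begin{proof}
Fix $y>0$ and $0<\eta<1$. With probability tending to one,
$\hat\nu_n(y,\infty]$ lies between $S_n((1+\eta)y)$ and $S_n((1-\eta)y)$.
As $\eta$ is arbitrary, $\hat\nu_n(y,\infty]\convp y^{-\alpha}$. Every
subsequence therefore has a further subsequence along which, almost
surely, these limits hold for all rational $y>0$. Along it,
$\hat\nu_n\to\nu_\alpha$ vaguely.
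\end{proof}

\subsection{Consistency of the Hill estimator for Model A}

\begin{Theorem}\label{thm:Hill}
Let $\delta>-1$. For every intermediate sequence $\{k_n\}$, and in
particular for every sequence satisfying \eqref{eq:WR},
\[
H_{k_n,n}\convp\frac1{2+\delta}.
\]
\end{Theorem}

\begin{proof}
Let $Y_n:=D_{(k_n+1)}(n)/b_n$. Integrating the indicators in $S_n$ one at
a time gives, whether or not there are ties,
\[
\int_{Y_n}^\infty S_n(y)\frac{\dd y}y
=\frac1{k_n}\sum_{i=1}^n
\max\Bigl\{\log\frac{D_i(n)}{D_{(k_n+1)}(n)},\,0\Bigr\}=H_{k_n,n}.
\]
Thus, on the event $\{Y_n\ge1/2\}$,
\[
\Bigl|H_{k_n,n}-\frac{Y_n^{-\alpha}}\alpha\Bigr|
\le\int_{1/2}^\infty|S_n(y)-y^{-\alpha}|\frac{\dd y}y=:R_n.
\]
By \eqref{eq:L1}, $\EE|S_n(y)-y^{-\alpha}|$ tends to zero for each $y$ and
is at most $(C+1)y^{-\alpha}$. Tonelli's theorem and dominated convergence
give $\EE R_n\to0$. Since $Y_n\convp1$ by Theorem~\ref{thm:tail}, we
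conclude that $H_{k_n,n}\convp1/\alpha$.
\end{proof}

\section{Extension to Model B.}\label{sec:B}
For Model B, \citet{WR17} found that comparing $\mu_{>j}(n)$ with
$np_{>j}$ leaves an extra term that obstructs their induction. This term
disappears if $n$ is replaced by $n+\theta$, where
$\theta:=(1+\delta)/\alpha\in(0,1)$.

\begin{Theorem}
Theorem~\ref{thm:tail}, Corollary~\ref{cor:meas} and
Theorem~\ref{thm:Hill} also hold for Model B.
\end{Theorem}

\begin{proof}
Regard node $n+1$ as already present at stage $n$, with $D_{n+1}(n):=1$.
The next step then raises the degree of exactly one of the nodes
$1,\dots,n+1$ by one, and a node of degree $d$ is chosen with probability
\[
\pi_n(d):=\frac{d+\delta}{\alpha(n+\theta)}.
\]
Choosing node $n+1$ corresponds to the self loop. Degrees at stage $n$ are
still at most $n+1$, and \eqref{eq:pi} still holds. The proof of
Lemma~\ref{lem:neg} therefore applies, with the induction starting at
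$n=v-1$. Hence $\Var N_{>j}(n)\le\mu_{>j}(n)$.

For the means, temporarily include the extra node in the counts. This
changes only $\mu_{>0}(n)$, which becomes $n+1$. We claim that
\[
|\mu_{>j}(n)-(n+\theta)p_{>j}|\le1,\qquad
\mu_{>j}(n)\le(n+\theta)p_{>j}/p_{>1}.
\]
For $j=0$, this follows from $0<\theta<1$ and $p_{>1}\le1/2$. For $j>n$,
we have $\mu_{>j}(n)=0$ and $(n+\theta)p_{>j}\le1$. For $n=j=1$, we have
$\mu_{>1}(1)=1$ and $(1+\theta)p_{>1}\le1$. For $1\le j\le n+1$ and
$t=\pi_n(j)$, the first line of \eqref{eq:rec} is unchanged, while
\eqref{eq:p} gives
\[
(n+1+\theta)p_{>j}=(1-t)(n+\theta)p_{>j}+t(n+\theta)p_{>j-1}.
\]
The claim follows by induction as before.

The actual counts in $G(n)$ thus satisfy $|\mu_{>j}(n)-np_{>j}|\le2$ and
$\mu_{>j}(n)\le2np_{>j}/p_{>1}$, the case $j=0$ being trivial. The
remaining proofs in Section~\ref{sec:Hill} now apply with $C$ doubled.
\end{proof}

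\end{document}
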